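\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Classical Besov spaces without a Schauder basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Besov spaces defined by moduli of smoothness have no Schauder basis if $0<p<q\le1$ and $s=d(1/p-1)$, although their duals separate points. This answers a question of Oswald. The spaces even fail the compact approximation property, on every open subset of $\R^d$. We deduce a characterization of the parameters for which the classical Besov spaces on the cube have a basis. We also prove that, in the critical case, the dyadic averaging operators have the least norm, up to a constant, among all compact operators which reproduce the step functions of a given dyadic generation.
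\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open and nonempty, and let $I=(0,1)^d$. We write $|h|$ for the maximum norm of $h\in\R^d$, and $\Omega_h$ for the set of $x$ such that the segment $[x,x+h]$ lies in $\Omega$. The modulus of smoothness of order $m\ge1$ is
\[
\omega_m(f,t)_p=\sup_{|h|\le t}\|\Delta_h^mf\|_{L^p(\Omega_{mh})},
\]
where $\Delta_hf=f(\cdot+h)-f$. The classical Besov space $\B^s_{p,q,m}(\Omega)$ consists of the functions $f\in L^p(\Omega)$ with finite quasi-norm
\begin{equation}\label{norm}
\|f\|=\|f\|_{L^p(\Omega)}+\Big(\sum_{\ell\ge0}\big[2^{\ell s}\omega_m(f,2^{-\ell})_p\big]^q\Big)^{1/q}.
\end{equation}
We always assume that
\begin{equation}\label{standing}
0<p,q<\infty,\qquad 0<s<\overline m:=
\begin{cases}1/p&\text{if $m=1$ and $p<1$,}\\ m&\text{otherwise,}\end{cases}
\end{equation}
and we put $\sigma_p=d(1/p-1)_+$.

The subject of this paper is the existence of Schauder bases in these spaces; see \cite{KPR} for background on quasi-Banach spaces. The Fourier-analytic spaces $B^s_{p,q}$ with finite $p,q$ have unconditional wavelet bases for every $s$ (see \cite{Tr08}), and for $\sigma_p<s<m$ the two scales agree on $\R^d$ and on $I$. For $s\le\sigma_p$ this identification is not available. The spaces at $s=\sigma_p$ are of independent interest, since approximation spaces with these parameters describe the borderline traces of the Fourier-analytic scale \cite{FJS}.

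The Haar system in $B^s_{p,q}$, $p<1$, was investigated by Triebel \cite{Tr78}, and its endpoint behavior by Oswald \cite{Os18} and by Garrig\'os, Seeger and Ullrich \cite{GSU21}. For the spaces $\B^s_{p,q,1}(I)$, $p<1$, Oswald \cite{Os81,Os18,Os21} proved that the Haar system is a Schauder basis if and only if
\begin{equation}\label{good}
s>\sigma_p,\qquad\text{or}\qquad s=\sigma_p\ \text{ and }\ q\le p.
\end{equation}
He also showed that the dual is trivial if $s<\sigma_p$, or if $s=\sigma_p$ and $q>1$, so that no basis can exist in these cases. This leaves the range
\begin{equation}\label{crit}
0<p<q\le1,\qquad s=d(1/p-1).
\end{equation}
Here $\B^s_{p,q,1}(I)$ embeds in $L^1(I)$, and its dual separates points. Moreover it lies between $\B^s_{p,p,1}(I)$ and $L^1(I)$, and both of these have the Haar system as a basis. Oswald \cite[\S1]{Os21} asked whether the spaces in \eqref{crit} have any Schauder basis. We prove that they do not.

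\smallskip
\noindent{\bf Definition.} A quasi-Banach space $X$ has the \emph{approximation property} if for every compact $\cK\subset X$ and every $\delta>0$ there is a bounded operator $T:X\to X$ of finite rank with $\sup_{f\in\cK}\|Tf-f\|\le\delta$. If $T$ is only required to be compact, $X$ has the \emph{compact approximation property}.
\smallskip

A space with a Schauder basis has both properties, because the partial sum operators are uniformly bounded and converge pointwise to the identity.

\begin{theorem}\label{basisthm}
Assume \eqref{standing}. The following statements are equivalent.

(i) $\B^s_{p,q,m}(I)$ has a Schauder basis.

(ii) $\B^s_{p,q,m}(I)$ has the approximation property.

(iii) The parameters satisfy \eqref{good}.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
parameters&dual&Schauder basis\\ \hline
$s>\sigma_p$&separating&yes\\
$s=\sigma_p$, $q\le p$&separating&yes\\
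$s=\sigma_p$, $p<q\le1$&separating&no\\
$s=\sigma_p$, $q>1$, or $s<\sigma_p$&trivial&no
\end{tabular}
\medskip
\caption{The spaces $\B^s_{p,q,1}(I)$ for $p<1$. The last entry of the third row is new; the other entries are in \cite{Os21}.}
\end{table}

The essential part of Theorem \ref{basisthm} is the negative result in the range \eqref{crit}. It is of a local nature and holds in a stronger form.

\begin{theorem}\label{mainthm}
Assume \eqref{standing} and \eqref{crit}. For every nonempty open set $\Omega\subset\R^d$, the space $\B^s_{p,q,m}(\Omega)$ fails the compact approximation property.
\end{theorem}

This includes $\Omega=\R^d$ and $\Omega=I$, and every $p\in(0,1)$ is allowed once $m$ is large. The approximation property passes to complemented subspaces. By the uniform boundedness principle, it also follows from the existence of any linear series expansion. Thus we obtain the following.

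\begin{corollary}
Let $X$ be one of the spaces in Theorem \ref{mainthm}. There are no $u_n\in X$ and $\lambda_n\in X^*$ such that $f=\sum_n\lambda_n(f)u_n$ in $X$ for all $f\in X$. Moreover, $X$ is not isomorphic to a complemented subspace of a quasi-Banach space with a Schauder basis.
\end{corollary}

To describe the proof, let $\E_N$ be the operator which averages over the dyadic cubes of side $2^{-N}$. In the range \eqref{crit}, a sum of $k$ bumps with integral one and dyadically distinct widths has quasi-norm $O(k^{1/q})$. The operator $\E_N$ can turn them into $k$ separated bumps of equal width, whose sum has quasi-norm about $k^{1/p}$. Examples of this type appear in \cite{Os18,GSU21}. We show that no compact operator close to the identity can avoid this merging of scales.

There are two difficulties. The space is not locally convex, so one cannot average a given operator to make it resemble $\E_N$. Also, the approximation property gives no bound for the norm of the operator. We use a selection argument to convert information about the quasi-norm into estimates for convex functionals on $L^1$. These estimates can then be passed from fine scales to coarse ones.

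Theorem \ref{mainthm} is proved in \S\ref{mainsect}, and Theorem \ref{basisthm} in \S\ref{basissect}. In \S\ref{optsect} we obtain a sharp quantitative version for $m=1$: a compact operator which fixes the range of $\E_N$ has norm at least $c\,2^{Nd(1/p-1/q)}$, and $\E_N$ attains this order.

\section{Proof of Theorem \ref{mainthm}}\label{mainsect}

Let $X=\B^s_{p,q,m}(\Omega)$, with quasi-norm \eqref{norm}. Constants implicit in $\lc$ depend only on $d,p,q,s,m$. Translating $\Omega$ and dilating it by a power of $2$ gives an isomorphic space, so we may assume that $I\subset\Omega$.

\subsection*{Preliminaries}
We first collect some standard facts, which do not require \eqref{crit}. Put $\rho=\min\{1,p\}$.

\begin{lemma}\label{synth}
Let $\mu>s$ and $(\lambda_j)_{j\ge0}\in\ell^q$. Suppose that
\[
\|f_j\|_p\le2^{-js}\lambda_j,\qquad
\omega_m(f_j,t)_p\le(2^jt)^\mu\,2^{-js}\lambda_j\quad(0<t\le2^{-j}).
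\]
Then $\sum_jf_j$ converges in $X$, and $\|\sum_jf_j\|\le C_\mu\|\lambda\|_{\ell^q}$.
\end{lemma}

\begin{proof}
The series converges in $L^p$ to a function $f$ with $\|f\|_p\lc\sup_j\lambda_j$. Let $\epsilon=\min\{s,\mu-s\}$. Using the second hypothesis for $j\le\ell$ and the first for $j>\ell$, we get
\[
\big[2^{\ell s}\omega_m(f,2^{-\ell})_p\big]^\rho\lc\sum_j2^{-\epsilon\rho|j-\ell|}\lambda_j^\rho .
\]
Convolution with a geometrically decaying sequence is bounded on $\ell^{q/\rho}$, which gives the estimate. Applied to the tails of the series, the estimate gives convergence in $X$.
\end{proof}

Let $\cP$ be the space of polynomials of degree less than $m$. For a cube $Q\subset I$ and $g\in L^p(Q)$, let
\[
E(g,Q)=\min_{P\in\cP}\|g-P\|_{L^p(Q)},
\]
and fix a minimizer $P_Q=P_Q(g)$. If $Q$ has side $t$, Whitney's inequality states that
\[
E(g,Q)^p\lc t^{-d}\int_{|h|\le t}\int_{Q_{mh}}|\Delta_h^mg(x)|^p\,dx\,dh .
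\]
It holds for all $0<p<\infty$; see \cite[\S2]{DS} or \cite[Appendix]{HN}. For $m=1$ it follows by averaging $\|g-g(y)\|^p_{L^p(Q)}$ over $y\in Q$. Hence, for a family of cubes $Q\subset I$ of side $t$ which covers each point at most $K$ times,
\begin{equation}\label{whitney}
\sum_QE(g,Q)^p\lc K\,\omega_m(g,t)_p^p .
\end{equation}
The equivalence of quasi-norms on $\cP$ gives, for cubes $Q'\subset Q$,
\begin{equation}\label{poly}
\|P_{Q'}-P_Q\|_{L^\infty(Q')}\lc|Q'|^{-1/p}E(g,Q),\qquad
\|P_Q\|_{L^\infty(Q)}\lc|Q|^{-1/p}\|g\|_{L^p(Q)} .
\end{equation}
Let $\cD_\ell$ be the set of dyadic cubes of side $2^{-\ell}$ in $I$, and put
\[
\pi_\ell g=\sum_{Q\in\cD_\ell}P_Q(g)\one_Q .
\]
The maps $\pi_\ell$ are not linear.

Now let $p<1$. Put $n=1$ if $m=1$, and $n=m+1$ if $m\ge2$. Let $\varphi$ be the tensor product of $d$ copies of the cardinal B-spline of order $n$, which is supported in $[0,n]$. Thus $\varphi=\one_{[0,1)^d}$ if $m=1$. In all cases $\varphi\ge0$, $\int\varphi=1$, the integer translates of $\varphi$ sum to one, and
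\[
\|\Delta_h^m\varphi\|_{L^p(\R^d)}\lc|h|^{\overline m}\qquad(|h|\le1).
\]
Let $\cA_j$ be the finite set of those functions $2^{jd}\varphi(2^j\cdot-\nu)$, $\nu\in\mathbb Z^d$, which are supported in $\overline I$. We call them \emph{atoms of level $j$}. The B-spline $b$ of order $n$ satisfies $b(x)=\sum_{k=0}^n2^{-n}\binom nk\,2b(2x-k)$. Therefore
\begin{equation}\label{convex}
\cA_j\subset\operatorname{conv}\cA_{j'}\qquad\text{if } j\le j'.
\end{equation}
An atom of level $j$ has $L^p$ quasi-norm comparable to $2^{-j\sigma_p}$. Lemma \ref{synth} with $\mu=\overline m$ shows that, if $a_i\in\cA_{j_i}$ and the levels $j_i$ are \emph{distinct}, then
\begin{equation}\label{atoms}
\Big\|\sum_ic_ia_i\Big\|\lc\Big(\sum_i2^{j_i(s-\sigma_p)q}|c_i|^q\Big)^{1/q}.
\end{equation}

\subsection*{The main estimate}
For the rest of this section we assume \eqref{crit}, and define $r>0$ by
\[
\frac1r=\frac1p-\frac1q .
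\]
The right side of \eqref{atoms} is now $\|c\|_{\ell^q}$. In particular, the atoms form a bounded subset of $X$. For a finite set $W$ of levels, let $X_W$ be the span of $\bigcup_{j\in W}\cA_j$. We say that a linear operator $T:X\to X$ is \emph{$M$-bounded on $W$} if $\|Tf\|\le M\|f\|$ for all $f\in X_W$.

If $W$ is large, such an operator maps the atoms of some level to functions with little mass in a long range of heights.

\begin{proposition}\label{gap}
For all $M\ge1$ and $\eta>0$ there is $\Lambda=\Lambda(M,\eta)>0$ such that for every $\Lambda'>0$ there is an integer $J=J(M,\eta,\Lambda')$ with the following property. If $\#W\ge J$ and $T$ is $M$-bounded on $W$, then there are $j\in W$ and a measurable set $U\subset I$ with $|U|\le\eta$ such that
\begin{equation}\label{gapest}
\int_{I\setminus U}\min\big\{(|Ta|-\Lambda)_+,\Lambda'\big\}\,dx\le\eta
\qquad\text{for all }a\in\cA_j .
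\end{equation}
\end{proposition}

It is important that $\Lambda$ does not depend on $\Lambda'$, and that $U$ does not depend on $a$. The proof uses three lemmas. For $g\in X$ and $Q\in\cD_\ell$ put
\begin{gather*}
\alpha_Q(g)=2^{\ell s}E(g,Q),\qquad
\kappa_\ell(g)=\Big(\sum_{Q\in\cD_\ell}\alpha_Q(g)^p\Big)^{1/p},\\
G_\ell(g)=\sum_{Q\in\cD_\ell}\alpha_Q(g)\frac{\one_Q}{|Q|}.
\end{gather*}
The functional $\alpha_Q$ is homogeneous, and $\alpha_Q^p$ is subadditive. By \eqref{whitney},
\begin{equation}\label{kappa}
\Big(\sum_{\ell\ge0}\kappa_\ell(g)^q\Big)^{1/q}\lc\|g\| .
\end{equation}
Since $p<1$ and $sp=d(1-p)$, we have
\begin{equation}\label{Gnorms}
\|G_\ell(g)\|_1\le\kappa_\ell(g),\quad
\|G_\ell(g)\|_p=2^{-\ell s}\kappa_\ell(g),\quad
\|G_\ell(g)\|_\infty\le2^{\ell d}\kappa_\ell(g).
\end{equation}

\begin{lemma}\label{major}
For $g\in X$ and $N\ge0$ we have, almost everywhere on $I$,
\begin{equation}\label{pointwise}
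|g-\pi_Ng|\lc\sum_{\ell\ge N}G_\ell(g),\qquad
|g|\lc\|g\|_p+\sum_{\ell\ge0}G_\ell(g).
\end{equation}
In particular, $\|g\|_{L^1(I)}\lc\|g\|$.
\end{lemma}

\begin{proof}
For $Q\in\cD_\ell$ we have $|Q|^{-1/p}E(g,Q)=|Q|^{-1}\alpha_Q(g)$. So \eqref{poly} gives
\begin{equation}\label{step}
|\pi_{\ell+1}g-\pi_\ell g|\lc G_\ell(g),\qquad|\pi_0g|\lc\|g\|_p .
\end{equation}
The numbers $\|g-\pi_\ell g\|^p_{L^p(I)}=2^{-\ell sp}\kappa_\ell(g)^p$ are summable. Hence $\pi_\ell g\to g$ almost everywhere, and \eqref{pointwise} follows by telescoping. The last assertion follows from \eqref{kappa}, \eqref{Gnorms} and $q\le1$.
\end{proof}

The next lemma adapts the maximal family argument from the weak type factorization theorems of Nikishin \cite{Ni} and Pisier \cite{Pi}. Since \eqref{atoms} requires distinct levels, we have to discard some levels as well as some cubes.

\begin{lemma}\label{select}
Let $T$ be $M$-bounded on $W$, and let $\ell\ge0$ and $\beta>0$. There are sets $H\subset\cD_\ell$ and $W'\subset W$ with
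\[
\#W'\le\#H\lc(M/\beta)^r
\]
and with the following property. If $j\in W\setminus W'$ and $a\in\cA_j$, then the $k$-th largest of the numbers $\alpha_Q(Ta)$, $Q\in\cD_\ell\setminus H$, is at most $\beta k^{-1/q}$, for every $k$.
\end{lemma}

\begin{proof}
Consider families of triples $(j_i,a_i,S_i)$ such that the $j_i\in W$ are distinct, $a_i\in\cA_{j_i}$, the $S_i$ are disjoint nonempty subsets of $\cD_\ell$, and
\[
\alpha_Q(Ta_i)>\beta(\#S_i)^{-1/q}\qquad\text{for all }Q\in S_i .
\]
Choose such a family, possibly empty, with the largest number of members. Let $H=\bigcup_iS_i$ and $W'=\{j_i\}$, so that $\#W'\le\#H$. If the asserted bound failed for some $j\notin W'$, $a\in\cA_j$ and $k$, then $j$, $a$ and the corresponding $k$ cubes would form a further triple. This contradicts maximality.

It remains to estimate $\#H$. For a choice of signs $\varepsilon=(\varepsilon_i)$ put
\[
f_\varepsilon=\sum_i\varepsilon_i(\#S_i)^{1/q}a_i\in X_W .
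\]
By \eqref{atoms} and \eqref{kappa}, $\kappa_\ell(Tf_\varepsilon)\lc M(\#H)^{1/q}$. Let $Q\in S_i$, and let $\varepsilon'$ be obtained from $\varepsilon$ by changing the $i$-th sign. Then $f_\varepsilon-f_{\varepsilon'}=\pm2(\#S_i)^{1/q}a_i$, and so
\[
(2\beta)^p\le\alpha_Q(Tf_\varepsilon-Tf_{\varepsilon'})^p\le\alpha_Q(Tf_\varepsilon)^p+\alpha_Q(Tf_{\varepsilon'})^p .
\]
Averaging over $\varepsilon$ and summing over $Q\in H$, we obtain
\[
(2\beta)^p\,\#H\le2\max_\varepsilon\kappa_\ell(Tf_\varepsilon)^p\lc M^p(\#H)^{p/q}.
\]
Therefore $(\#H)^{1/r}\lc M/\beta$.
\end{proof}

Put $\gamma_N=1$ if $q<1$, and $\gamma_N=N+1$ if $q=1$.

\begin{lemma}\label{middle}
Let $0\le N<L$ and $0<\theta\le1$. Suppose that $\#W\ge2^{Ld}$ and that $T$ is $M$-bounded on $W$. Then there are $j\in W$ and a measurable set $U\subset I$ with $|U|\lc\theta$ such that
\begin{equation}\label{middleest}
\sum_{\ell=N}^{L-1}\int_{I\setminus U}G_\ell(Ta)\,dx\lc M\theta^{-1/r}\gamma_N2^{-Nd/r}
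\qquad\text{for all }a\in\cA_j .
\end{equation}
\end{lemma}

\begin{proof}
For $N\le\ell<L$ apply Lemma \ref{select} with
\[
\beta_\ell=M\big(\theta\,2^{Nd}\,2^{(\ell-N)d/2}\big)^{-1/r}.
\]
This gives sets $H_\ell$ and $W'_\ell$. Let $U$ be the union of all cubes in all the $H_\ell$. Then
\[
|U|\le\sum_\ell2^{-\ell d}\,\#H_\ell\lc\theta\sum_{\ell\ge N}2^{-(\ell-N)d/2}\lc\theta .
\]
Since $\#W'_\ell\le\#H_\ell\le2^{\ell d}$ and $\sum_{\ell<L}2^{\ell d}<2^{Ld}$, some $j\in W$ belongs to none of the $W'_\ell$. For $a\in\cA_j$ we then have
\[
\int_{I\setminus U}G_\ell(Ta)\,dx\le\sum_{Q\in\cD_\ell\setminus H_\ell}\alpha_Q(Ta)\le\beta_\ell\sum_{k=1}^{2^{\ell d}}k^{-1/q}\lc\beta_\ell\gamma_\ell .
\]
Summation in $\ell$ gives \eqref{middleest}.
\end{proof}

\subsection*{Proof of Proposition \ref{gap}}
Let $a$ be an atom with level in $W$. Then $\|Ta\|\lc M$, and hence $\kappa_\ell(Ta)\lc M$ for all $\ell$. Let $N<L$. By \eqref{pointwise} and the $L^\infty$ bound in \eqref{Gnorms}, there is a constant $C$ such that, almost everywhere on $I$,
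\[
|Ta|\le CM2^{Nd}+F_1+F_2,\quad
F_1=C\sum_{\ell=N}^{L-1}G_\ell(Ta),\quad
F_2=C\sum_{\ell\ge L}G_\ell(Ta).
\]

We now choose the parameters. First take $\theta$ so small that the set in Lemma \ref{middle} has measure at most $\eta$. Then take $N$ so large that \eqref{middleest} implies $\int_{I\setminus U}F_1\le\eta/2$. These choices depend only on $M$ and $\eta$, because the constants in Lemma \ref{middle} do not depend on $L$. Put $\Lambda=CM2^{Nd}$. Given $\Lambda'$, the $L^p$ identity in \eqref{Gnorms} yields
\[
\int_I\min\{F_2,\Lambda'\}\,dx\le(\Lambda')^{1-p}\|F_2\|_p^p\lc(\Lambda')^{1-p}M^p2^{-Lsp}.
\]
Choose $L>N$ so large that this bound makes the integral at most $\eta/2$, and put $J=2^{Ld}$. Since
\[
\min\{(|Ta|-\Lambda)_+,\Lambda'\}\le F_1+\min\{F_2,\Lambda'\},
\]
the level $j$ and the set $U$ from Lemma \ref{middle} satisfy \eqref{gapest}. \qed

\subsection*{Proof of Theorem \ref{mainthm}, conclusion}
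We first construct the compact set. Let $C_0\ge1$ be the constant in the quasi-triangle inequality of $X$. For $k\ge1$ put
\begin{gather*}
M_k=C_0(k+1),\qquad\eta_k=2^{-k-4},\\
\Lambda_k=\max\{k,\Lambda(M_k,\eta_k)\},\qquad J_k=J(M_k,\eta_k,\Lambda_{k+1}).
\end{gather*}
Note that \eqref{gapest} remains true if $\Lambda$ is increased. Choose a level $j_0$ so large that
\begin{equation}\label{j0}
\#\cA_{j_0}\ge2^{j_0d-1},\qquad\Lambda_1|\supp a|\le\tfrac18\quad\text{for }a\in\cA_{j_0}.
\end{equation}
Divide the integers larger than $j_0$ into consecutive blocks $W_1,W_2,\dots$ with $\#W_k=J_k$. Let $\cK$ be the closure of
\[
\cA_{j_0}\cup\bigcup_{k\ge1}\{f\in X_{W_k}:\|f\|\le1/k\}.
\]
The spaces $X_{W_k}$ have finite dimension, so $\cK$ is compact. By Lemma \ref{major} we can fix $\delta\in(0,1]$ such that $\|g\|\le\delta$ implies $\|g\|_{L^1(I)}\le1/2$.

Suppose that $T:X\to X$ is compact and that $\|Tf-f\|\le\delta$ for all $f\in\cK$. By homogeneity, $\|Tf-f\|\le k\|f\|$ on $X_{W_k}$. Hence $T$ is $M_k$-bounded on $W_k$. Proposition \ref{gap} provides levels $j_k\in W_k$ and sets $U_k$ with $|U_k|\le\eta_k$. Let $U=\bigcup_kU_k$, so that $|U|\le1/16$, and define
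\[
\Phi(j,\Lambda)=\max_{a\in\cA_j}\int_{I\setminus U}(|Ta|-\Lambda)_+\,dx,\qquad j\ge j_0 .
\]
The integral is a convex function of $a$. By \eqref{convex}, $\Phi(j,\Lambda)$ is therefore nondecreasing in $j$. For $y\ge0$ we have
\[
(y-\Lambda_k)_+\le\min\{(y-\Lambda_k)_+,\Lambda_{k+1}\}+(y-\Lambda_{k+1})_+ .
\]
Together with \eqref{gapest} and the monotonicity in $j$, this gives
\[
\Phi(j_k,\Lambda_k)\le\eta_k+\Phi(j_k,\Lambda_{k+1})\le\eta_k+\Phi(j_{k+1},\Lambda_{k+1}).
\]
Consequently, for every $k$,
\[
\Phi(j_0,\Lambda_1)\le\Phi(j_1,\Lambda_1)\le\tfrac1{16}+\Phi(j_k,\Lambda_k).
\]
The atoms form a bounded set and $T$ is compact. By Lemma \ref{major}, the functions $Ta$ form a relatively compact subset of $L^1(I)$, so they are uniformly integrable. Since $\Lambda_k\to\infty$, it follows that $\Phi(j_k,\Lambda_k)\to0$. We conclude that
\begin{equation}\label{small}
\Phi(j_0,\Lambda_1)\le\tfrac1{16}.
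\end{equation}

On the other hand, $\sum_{a\in\cA_{j_0}}a\le2^{j_0d}$. By \eqref{j0}, some $a\in\cA_{j_0}$ satisfies $\int_Ua\le2|U|\le1/8$. For this atom,
\begin{align*}
\int_{I\setminus U}(|Ta|-\Lambda_1)_+\,dx
&\ge\int_{I\setminus U}(a-\Lambda_1)_+\,dx-\|Ta-a\|_{L^1(I)}\\
&\ge1-\int_Ua\,dx-\Lambda_1|\supp a|-\tfrac12\ \ge\ \tfrac14 .
\end{align*}
This contradicts \eqref{small}. \qed

\section{Schauder bases}\label{basissect}

In this section $\Omega=I$, and we prove Theorem \ref{basisthm}. We have already noted that (i) implies (ii).

\subsection*{Necessity of \eqref{good}}
Suppose that \eqref{good} fails. Then $p<1$, because $s>0$. The case \eqref{crit} is covered by Theorem \ref{mainthm}. In the other cases either $s<\sigma_p$, or $s=\sigma_p$ and $q>1$. For $m=1$ these cases are due to Oswald \cite{Os21}, and the following argument applies to all $m$.

Let $\lambda\in X^*$. By \eqref{convex}, the numbers $\max_{a\in\cA_j}|\lambda(a)|$ are nondecreasing in $j$. If $\lambda$ does not vanish on all atoms, there are thus $c>0$ and, for all large $j$, atoms $a_j\in\cA_j$ and unimodular scalars $\varepsilon_j$ with $\varepsilon_j\lambda(a_j)\ge c$. On a sum of $k$ consecutive terms $\varepsilon_ja_j$, the functional $\lambda$ is at least $ck$. By \eqref{atoms}, the quasi-norm of this sum is $O(1)$ if $s<\sigma_p$, and $O(k^{1/q})$ if $s=\sigma_p$. In both cases we get a contradiction as $k\to\infty$. Hence every bounded operator of finite rank annihilates the atoms, and (ii) fails.

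\subsection*{Sufficiency of \eqref{good}}
If $m=1$ and $p<1$, the Haar system is a Schauder basis by \cite[Theorem 1]{Os21}. We may therefore assume that $s<m$. The result is then classical for $s>\sigma_p$. For $s=\sigma_p$, a higher order version of the Haar theorem was anticipated in \cite{Os18}. We give a proof for both cases. As in \cite{Os18,GSU18}, the point is that a partial sum operator reproduces the coarse part of a function and sends the rest to a single scale.

We use tensor products of the wavelets on the interval of Cohen, Daubechies and Vial \cite[\S4]{CDV}, of sufficiently high order. They provide constants $j_*,K\ge1$ and finite dimensional spaces
\[
\cP\subset V_{j_*}\subset V_{j_*+1}\subset\dots\subset C^m(\overline I)
\]
with the following properties. Each $V_j$, and each $V_j\ominus V_{j-1}$ with $j>j_*$, has an orthonormal basis in $L^2(I)$ whose members $u$ satisfy
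\[
\|\partial^\alpha u\|_\infty\le K2^{j(d/2+|\alpha|_1)},\qquad|\alpha|_1:=\alpha_1+\dots+\alpha_d\le m .
\]
These functions are supported in cubes of side $K2^{-j}$, and for each of the bases no point lies in more than $K$ of the cubes.

List the basis of $V_{j_*}$ and then those of $V_j\ominus V_{j-1}$, in order of increasing $j$. We show that this sequence is a Schauder basis of $X$. Let $\Pi_j$ be the orthogonal projection onto $V_j$. Its kernel is $O(2^{jd})$ and vanishes for $|x-y|>K2^{-j}$. For bounded $f$ put
\[
[f]_j=\Big(2^{-jd}\sum_{Q\in\cD_j}\|f\|^p_{L^\infty(Q)}\Big)^{1/p}.
\]
Then $\|f\|_p\le[f]_j$ and $\|f\|_1\le2^{j\sigma_p}[f]_j$. If $f\in V_j$, differentiating $f=\Pi_jf$ shows that the derivatives of order $m$ at $x$ are $O(2^{jm}\sup_{|y-x|\le K2^{-j}}|f(y)|)$. Hence
\begin{equation}\label{bern}
\omega_m(f,t)_p\lc(2^jt)^m[f]_j,\qquad f\in V_j,\quad0<t\le2^{-j}.
\end{equation}

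\smallskip
\noindent\emph{Step 1. Decomposition.} We claim that every $g\in X$ can be written as
\begin{equation}\label{decomp}
g=\sum_{j\ge j_*}f_j,\qquad f_j\in V_j,\qquad
\|\lambda\|_{\ell^q}\lc\|g\|,\quad\text{where }\lambda_j=2^{js}[f_j]_j .
\end{equation}
We follow the quasi-interpolation method of \cite{DP}. Put $h_j=\Pi_j(\pi_jg)$, $f_{j_*}=h_{j_*}$, and $f_j=h_j-h_{j-1}$ for $j>j_*$. By \eqref{poly}, $\lambda_{j_*}\lc\|g\|_p$.

Fix a large integer $k$, depending only on $K$. For $j>j_*$ and $Q\in\cD_j$, choose a cube $\widetilde Q\subset I$ of side $t_j=\min\{1,2^{k-j}\}$ which is a union of cubes of $\cD_{j-1}$ and contains all points of $I$ within distance $2K2^{-j}$ of $Q$. By \eqref{poly}, both $\pi_jg$ and $\pi_{j-1}g$ differ from $P_{\widetilde Q}$ on $\widetilde Q$ by $O(2^{jd/p}E(g,\widetilde Q))$. Since $\Pi_j$ and $\Pi_{j-1}$ reproduce $P_{\widetilde Q}$, we get
\[
\|h_j-P_{\widetilde Q}\|_{L^\infty(Q)}+\|h_{j-1}-P_{\widetilde Q}\|_{L^\infty(Q)}\lc2^{jd/p}E(g,\widetilde Q).
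\]
The cubes $\widetilde Q$ have bounded overlap, so \eqref{whitney} gives
\[
[f_j]_j+\|g-h_j\|_p\lc\omega_m(g,t_j)_p .
\]
This proves \eqref{decomp}, with convergence in $L^p$.

By \eqref{bern} and Lemma \ref{synth}, the series converges in $X$. Thus $\bigcup_jV_j$ is dense in $X$. Moreover, \eqref{good} implies
\[
\sum_j\|f_j\|_1\le\sum_j2^{-j(s-\sigma_p)}\lambda_j\lc\|g\| .
\]
So the series also converges in $L^1(I)$, and the coefficient functionals of our orthonormal system are continuous on $X$.

\smallskip
\noindent\emph{Step 2. The partial sum operators.} Apart from finitely many, each partial sum operator $S$ is the sum of some $\Pi_N$ and the projection onto a part of the basis of $V_{N+1}\ominus V_N$. Its kernel is $O(2^{Nd})$ and vanishes for $|x-y|>K2^{-N}$. For $j>N$ and $Q\in\cD_{N+1}$ it follows that
\[
\|Sf_j\|_{L^\infty(Q)}\lc2^{(N-j)d}\sum_{Q'}\|f_j\|_{L^\infty(Q')},
\]
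where $Q'$ runs over the $O(2^{(j-N)d})$ cubes of $\cD_j$ within distance $K2^{-N}$ of $Q$. Using $\ell^p\subset\ell^1$ if $p\le1$, and H\"older's inequality if $p>1$, we obtain
\[
[Sf_j]_{N+1}\lc2^{(j-N)\sigma_p}[f_j]_j .
\]
Now $Sg=\sum_{j\le N}f_j+v$, where $v=\sum_{j>N}Sf_j\in V_{N+1}$. By the last estimate,
\[
\big(2^{Ns}[v]_{N+1}\big)^\rho\lc\sum_{j>N}\big(2^{-(j-N)(s-\sigma_p)}\lambda_j\big)^\rho\lc\|\lambda\|_{\ell^q}^\rho .
\]
The final inequality is clear if $s>\sigma_p$. If $s=\sigma_p$, it holds because $q\le p=\rho$. Lemma \ref{synth} and \eqref{bern} now give $\|Sg\|\lc\|g\|$.

The partial sum operators are thus uniformly bounded, and they converge to the identity on the dense subspace $\bigcup_jV_j$. Hence they converge pointwise on $X$. The expansion is unique because the coefficient functionals are continuous. This completes the proof of Theorem \ref{basisthm}. \qed

\section{Optimality of the dyadic averaging operators}\label{optsect}

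Let $\Omega=I$ and $m=1$. Assume \eqref{crit}, with $p>(d-1)/d$ as required by \eqref{standing}. Let $Y_N$ be the space of functions which are constant on the cubes of $\cD_N$. It is the range of $\E_N$, and it is spanned by $\cA_N=\{|Q|^{-1}\one_Q:Q\in\cD_N\}$. The growth of the norms of $\E_N$ at critical smoothness was studied in \cite{Os18} and, for the Fourier-analytic spaces, in \cite{GSU21}. The new assertion below is that no other compact operator does better.

\begin{proposition}\label{sharp}
Let $N\ge1$. Every compact operator $T$ on $X=\B^s_{p,q,1}(I)$ with $Tf=f$ for all $f\in Y_N$ satisfies
\[
\|T\|_{X\to X}\gtrsim2^{Nd(1/p-1/q)}.
\]
Moreover, $\|\E_N\|_{X\to X}\lc2^{Nd(1/p-1/q)}$.
\end{proposition}

\begin{proof}
\emph{The upper bound.} For $f\in Y_j$ and $t\le2^{-j}$ we have $\omega_1(f,t)_p\lc(2^jt)^{1/p}\|f\|_p$. So Lemma \ref{synth} applies to step functions, with $\mu=1/p$. Write
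\[
\E_Ng=\pi_Ng+\E_N(g-\pi_Ng).
\]
By \eqref{kappa}, \eqref{Gnorms} and \eqref{step}, that lemma gives $\|\pi_Ng\|\lc\|g\|$. For $R\in\cD_N$ let $b_R=\int_R|g-\pi_Ng|$. By \eqref{pointwise}, $b_R$ is bounded by a constant times the sum of $\alpha_Q(g)$ over all dyadic cubes $Q\subset R$. Since $p<q\le1$, this implies
\[
\sum_Rb_R^q\lc\sum_{\ell\ge N}\kappa_\ell(g)^q\lc\|g\|^q .
\]
By H\"older's inequality,
\[
\|\E_N(g-\pi_Ng)\|\lc2^{Ns}\|\E_N(g-\pi_Ng)\|_p\le\|b\|_{\ell^p}\le2^{Nd/r}\|b\|_{\ell^q}\lc2^{Nd/r}\|g\| .
\]

\emph{The lower bound for $q<1$.} Let $M=\|T\|$ and $\tau>0$. The quasi-seminorms $(\sum_{\ell\ge L}\kappa_\ell(g)^q)^{1/q}$ are uniformly dominated by $\|g\|$ and tend to zero pointwise as $L\to\infty$. They therefore tend to zero uniformly on compact sets. Since $T$ is compact, there is $L\ge N$ with $\sum_{\ell\ge L}\kappa_\ell(Ta)\le\tau$ for all atoms $a$.

Apply Lemma \ref{middle} with $N-1$ in place of $N$, with a set $W$ of $2^{Ld}$ levels larger than $N$, and with a constant $\theta$ so small that $|U|\le2^{-d-1}$. In view of \eqref{Gnorms} and \eqref{pointwise}, we find $j>N$ such that
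\begin{equation}\label{dist}
\inf_{y\in Y_{N-1}}\|Ta-y\|_{L^1(I\setminus U)}\lc M2^{-Nd/r}+\tau
\end{equation}
for all $a\in\cA_j$. The left side is convex in $a$. By \eqref{convex}, the inequality also holds for $a\in\cA_N$, and for these atoms $Ta=a$.

Choose $R\in\cD_{N-1}$ with $|R\cap U|\le2^{-d-1}|R|$. At least half of each dyadic child of $R$ lies outside $U$. Let $Q$ and $Q'$ be two different children, and let $a=|Q|^{-1}\one_Q$. If $y\in Y_{N-1}$ equals $c/|Q|$ on $R$, then
\[
\|a-y\|_{L^1((Q\cup Q')\setminus U)}\ge\tfrac12|1-c|+\tfrac12|c|\ge\tfrac12 .
\]
Thus \eqref{dist} gives $1\lc M2^{-Nd/r}+\tau$. Letting $\tau\to0$, we obtain $M\gtrsim2^{Nd/r}$.

\emph{The lower bound for $q=1$.} Here the preceding argument loses a factor $N$, and we argue directly. Let $\cG$ be the set of all limits in $X$ of sequences $Ta_k$, where the $a_k$ are atoms whose levels tend to infinity. Any finite list of elements $g_i\in\cG$ can be approximated by images of atoms of distinct levels. Hence \eqref{atoms} gives
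\begin{equation}\label{hull}
\Big\|\sum_ic_ig_i\Big\|\lc\|T\|\sum_i|c_i| .
\end{equation}
By the compactness of $T$ and Lemma \ref{major}, the $L^1$ distance from $Ta$ to $\cG$ tends to zero as $j\to\infty$, uniformly for $a\in\cA_j$.

Let $f\in Y_N$ take each of the values $1$ and $-1$ on half of every cube of $\cD_{N-1}$. Then $E(f,R)^p\ge2^{p-1}|R|$ for $R\in\cD_{N-1}$, so $\kappa_{N-1}(f)\gtrsim2^{Ns}$. For every $j\ge N$ we can write $f=\sum_{a\in\cA_j}c_aa$ with $\sum_a|c_a|=1$. Therefore $f=Tf$ is a limit in $L^1(I)$ of sums $\sum_ic_ig_i$ with $g_i\in\cG$ and $\sum_i|c_i|=1$. Since $\kappa_{N-1}$ is continuous on $L^1(I)$, it follows from \eqref{kappa} and \eqref{hull} that
\[
2^{Ns}\lc\kappa_{N-1}(f)\lc\|T\| .
\]
For $q=1$ we have $s=d/r$, and the proof is complete.
\end{proof}

\end{document}
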